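\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\dd}{{\rm d}}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\large\bf The $\sigma\to\gamma\gamma$ Width from the Pion Polarizabilities\\
and the Positivity of Photoabsorption}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{abstract}
\noindent
Dispersive determinations of the two-photon coupling of the $\sigma$ need the
multi-pion left-hand cut of $\gamma\gamma\to\pi\pi$, which has so far been
modelled or omitted. We express it through photoabsorption cross sections and
prove that its effect at the complex $\sigma$ pole is bounded by the Baldin
integral of the pion at a small momentum transfer, whatever the masses and spins
of the exchanged states. A closed solution with no parameter fitted to
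two-photon data gives $\Gamma_{\rm pole}(\sigma\to\gamma\gamma)=(2.01\pm0.34)$~keV
from the pion dipole polarizabilities. With the quadrupole polarizabilities it
gives $(1.92\pm0.27)$~keV, the most precise value obtained from polarizabilities.
Combining this with the dispersive fit to the Belle data, we find
$(2.03\pm0.17\pm0.07)$~keV, where the second error comes from $\pi\pi$ scattering.
\end{abstract}
\vfill
\end{titlepage}

\noindent
The $\sigma$, or $f_0(500)$, is the lightest resonance of QCD, and Roy's equations
locate it accurately \cite{CCL06}. Its poles on the second Riemann sheet are zeros
of the scalar-isoscalar $\pi\pi$ $S$-matrix on the first. We take the zero in the
upper half plane, and the derivative there, from Ref.~\cite{MOU11}:
\be
\sqrt{t_\sigma}=(442+274\,i)\ {\rm MeV},\qquad
S'(t_\sigma)=(-0.75+2.20\,i)\ {\rm GeV}^{-2}.
\label{pole}
\ee

The coupling of this state to two photons probes its charged constituents, and it
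is less well known. After the first continuations of $\gamma\gamma\to\pi\pi$ to the
pole \cite{PEN06,ORS08}, Bernab\'eu and Prades \cite{BP08} proposed to fix the
amplitude from static polarizabilities. They adjusted an effective axial-vector
exchange to the backward sum rule for the nucleon and obtained $(1.2\pm0.4)$~keV.
Hoferichter, Phillips and Schat \cite{HPS11} used Roy--Steiner equations with the
dipole and quadrupole polarizabilities of the pion and obtained $(1.7\pm0.4)$~keV.
Fits to the Belle cross sections give $(2.08\pm0.20^{\,+0.07}_{\,-0.04})$~keV
\cite{GM10,MOU11} and $(2.05\pm0.21)$~keV \cite{DP14}. These analyses represent the
left-hand cut beyond the pion pole by a few resonances. The analysis of
Ref.~\cite{DDV21} keeps only the pion pole and finds about $1.4$~keV, with a small
error that does not cover the omitted cut. A conformal parametrization of that cut
has since been proposed \cite{EDV24}. To our knowledge, none of these works bounds
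the effect of the exchanges left out.

Here we derive such a bound and use it to determine the width. We keep the idea of
Ref.~\cite{BP08}, which is to use backward Compton scattering, but take the pion
itself as the target. The left-hand cut then becomes a difference of positive cross
sections whose sum is controlled by the forward sum rule. As a result the term of
order $t^2$ in the amplitude, which is an input in the final result of
Ref.~\cite{HPS11} and a fit parameter in Ref.~\cite{GM10}, is predicted.

The backward sum rule is due to Bernab\'eu, Ericson, Ferro Fontan and Tarrach (BEFT)
\cite{BEFT}. It belongs to the family of interior dispersion relations
\cite{HJS72,DPV03}, and it has just been re-evaluated for the nucleon with
$\gamma\gamma\to\pi\pi$ as an input \cite{CDG26}. Related sum rules for the pion
polarizabilities are discussed in Refs.~\cite{FK05,PDS08}. The use of positivity at
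complex angles goes back to Martin \cite{MAR66}. What we add are the inequalities
(\ref{ineq}) and (\ref{bound}), a closed solution for the S wave, and the resulting
width.

Let $e^2H$ be the $\gamma\gamma\to\pi\pi$ amplitude for equal photon helicities, in
the isoscalar combination ``charged plus one half neutral''. Polarizabilities,
photoabsorption cross sections and radiative widths will always refer to this
combination, whose coefficients are both positive. With $m$ the pion mass, $t$ the
squared two-photon energy and $z$ the cosine of the scattering angle, define
\be
t_0=4m^2,\qquad k^2=\frac{t-t_0}{4},\qquad p=\frac{su-m^4}{t}=k^2(1-z^2).
\ee
Gauge invariance gives
\be
H=\frac{2m^2}{m^2+p}+t\,A(t,p),\qquad
A(0,p)=a\equiv\frac{m}{2\alpha}\,(\alpha_1-\beta_1).
\label{low}
\ee
The first term is the pion pole, $A$ is free of kinematic singularities, and
$\alpha=e^2/4\pi$. The constant $a$ does not depend on $p$ because every curve of
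fixed $p$ passes through the Compton threshold $t=0$, $s=u=m^2$.

We quote dipole polarizabilities in $10^{-4}\,{\rm fm}^3$, quadrupole ones in
$10^{-4}\,{\rm fm}^5$, and other quantities in powers of GeV unless stated otherwise.
Two-loop chiral perturbation theory (CHPT) \cite{GIS} gives
$\alpha_1-\beta_1=5.7\pm1.0$ for charged pions, compatible with the measurement
\cite{COMPASS}, and $-1.9\pm0.2$ for neutral pions. Hence $a=0.591\pm0.125$.

We assume, as usual in Roy--Steiner analyses, Mandelstam analyticity, isospin
symmetry and elastic unitarity at low energy. We also assume that the Compton
amplitudes near the forward and backward directions grow with a power of $s$ smaller
than two. Regge theory gives powers close to $1$ and $1/2$, respectively.

At fixed $p\ge0$, the dispersion relation for $A$ subtracted at $t=0$ is
\begin{align}
A(t,p)=a&+\frac{t}{\pi}\int_{t_0}^\infty\dd t'\,
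\frac{{\rm Im}_tA(t',p)}{t'(t'-t)}\nonumber\\
&+\frac1\pi\int_{4m^2}^\infty\dd s'\,{\rm Im}_sA(s',p)
\left[\frac1{s'-s}+\frac1{s'-u}-\frac2{s'-m^2}\right].
\label{idr}
\end{align}
Since $(s'-s)(s'-u)=(s'-m^2)^2+t(s'+p)$, the bracket equals
\[
-\,\frac{t\,(s'+m^2+2p)}{(s'-m^2)\,[(s'-m^2)^2+t(s'+p)]}\,.
\]
From now on we drop the prime on $s'$. Along the integration path the momentum
transfer is $-(s-m^2)^2/(s+p)$, so the Compton angle $\theta$ is physical:
\be
\zeta\equiv\cos(\pi-\theta)=\frac{s-p}{s+p}\,.
\ee

In the Compton channel, $H$ is the helicity-flip amplitude. For each angular
momentum $J$, unitarity gives the absorptive part of the non-flip amplitude as the
sum of the electric and magnetic multipole cross sections, and that of the flip
amplitude as their difference. We use
$d^J_{1,-1}(\cos\theta)=(-1)^{J+1}d^J_{11}(\zeta)$, and the fact that the parity
changes for electric multipoles of odd $J$ and magnetic multipoles of even $J$. This
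gives
\be
e^2\,{\rm Im}_sH=(s-m^2)\sum_{J\ge1}
\left[\sigma_J^{\rm no}(s)-\sigma_J^{\rm yes}(s)\right]d^J_{11}(\zeta),
\label{abs}
\ee
where $\sigma_J^{\rm yes}\ge0$ and $\sigma_J^{\rm no}\ge0$ are the cross sections with
and without a change of parity. The overall sign is fixed by Eq.~(\ref{low}), since
electric dipole absorption increases $\alpha_1$. At $p=0$ this is the BEFT absorptive
part.

We insert Eq.~(\ref{abs}) in Eq.~(\ref{idr}) and average over $z$. The S wave
$F(t)=\int_0^1\dd z\,H$ then obeys
\be
F(t)=L(t)+a\,t+\Delta_s(t)+\Delta_h(t)
+\frac{t^2}{\pi}\int_{t_0}^\infty\dd t'\,\frac{\im F(t')}{t'^2(t'-t)}\,.
\label{swave}
\ee
Here $L$ is the Born term,
\be
L(t)=\frac{1-\beta^2}{\beta}\log\frac{1+\beta}{1-\beta}\,,\qquad
\beta(t)=\sqrt{1-t_0/t}\,,
\ee
and $\Delta_h$ comes from the part of ${\rm Im}_tH$ with $J\ge2$. The whole
multi-pion left-hand cut is contained in
\begin{align}
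\Delta_s(t)&=\frac{t^2}{\pi e^2}\int_{4m^2}^\infty\frac{\dd s}{(s-m^2)^2}
\sum_J\left[\sigma_J^{\rm no}-\sigma_J^{\rm yes}\right]
\int_0^1\dd z\,K\,d^J_{11}(\zeta),
\label{deltas}\\
K&=\frac{(s+p)(s+m^2+2p)}{(s-m^2)^2+t(s+p)}\,.\nonumber
\end{align}
The large helicity-two amplitude does not enter Eq.~(\ref{swave}).

To bound $\Delta_s$, we introduce the Baldin integral at momentum transfer $\tau$,
\be
b(\tau)=\frac1{\pi e^2}\int_{4m^2}^\infty\frac{\dd s}{(s-m^2)^2}
\sum_J\left[\sigma_J^{\rm no}+\sigma_J^{\rm yes}\right]
d^J_{11}\!\left(1+\frac{2s\tau}{(s-m^2)^2}\right).
\label{baldin}
\ee
The sum is the absorptive part of the non-flip amplitude divided by $s-m^2$. By our
assumptions $b(\tau)$ is therefore finite for $0\le\tau<4m^2$. The forward sum rule
\cite{BAL60} states that $b(0)=(\alpha_1+\beta_1)/(4\alpha m)$. We claim that
\be
\boxed{\;|\Delta_s(t)|\le|t|^2\;b\big((\im k)^2\big)\;}
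\qquad{\rm for}\quad \re t\ge t_0,\quad|\im k|<2m .
\label{ineq}
\ee
The same inequality holds for any part of the cross section, with $b$ computed from
that part alone.

The proof has two steps. By reflection we may take $\im t\ge0$, so that $k^2$ and $p$
lie in the closed first quadrant. First, the identity
\[
(s-m^2)^2+t(s+p)=(s+m^2+2p)^2+4k^2z^2(s+p)
\]
gives
\be
\frac1K=1+\frac{m^2+p}{s+p}+\frac{4k^2z^2}{s+m^2+2p}\,.
\ee
Each fraction is a ratio of two numbers in the first quadrant, so its real part is
non-negative. Hence $|K|\le1$.

Second, write $\zeta=\cos\omega$ and expand the state $|J,1\rangle$ in eigenstates of
$J_y$. Since $d^J_{11}$ is even in $\omega$,
\[
d^J_{11}(\cos\omega)=\langle J,1|e^{-i\omega J_y}|J,1\rangle
=\sum_nc_n\cos n\omega,\qquad c_n\ge0 .
\]
It follows that $|d^J_{11}(\zeta)|\le d^J_{11}(\cosh\im\omega)$, and that $d^J_{11}$
increases for real arguments above one. Using $|s+p|\ge s+\re p$, we find
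\be
\cosh\im\omega=\frac{|\zeta+1|+|\zeta-1|}{2}=\frac{s+|p|}{|s+p|}
\le1+\frac{|p|-\re p}{s}\le1+\frac{2(\im k)^2}{s}\,.
\ee
This does not exceed the argument of $d^J_{11}$ in Eq.~(\ref{baldin}) at
$\tau=(\im k)^2$. Together with
$|\sigma_J^{\rm no}-\sigma_J^{\rm yes}|\le\sigma_J^{\rm no}+\sigma_J^{\rm yes}$,
this proves Eq.~(\ref{ineq}).

On the physical axis only $\alpha_1+\beta_1$ enters the bound. A heavy dipole state,
for which $K$ and $d^1_{11}$ tend to one, shows that the constant cannot be lowered.
The $\sigma$ lies well inside the allowed region, with
$(\im k_\sigma)^2=0.025\ {\rm GeV}^2=1.3\,m^2$.

The same estimates justify using Eq.~(\ref{idr}) at $t=t_\sigma$ with complex $p$. For
$p$ in the first quadrant and $|p|<4m^2$, the denominator of $K$ does not vanish and
the $s$-channel series converges uniformly. The $t$-channel absorptive part is
singular only at $p=-s-(s-m^2)^2/t'$ with $s\ge4m^2$, which is outside this domain.
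Both sides of Eq.~(\ref{idr}) are thus analytic in $p$ there, and the projection needs
only $|p|\le|k_\sigma^2|=3.2\,m^2$.

We now carry the bound through the final-state interaction, using the Omn\`es method
with a finite matching point \cite{OMN58,BDM04,HPS11}. Let $t_c$ be the point where
the $\pi\pi$ phase shift $\delta$ reaches $90^\circ$, and let
\be
D(t)\propto\exp\left[-\frac t\pi\int_{t_0}^{t_c}\frac{\dd t'}{t'}\,
\frac{\delta(t')}{t'-t}\right].
\ee
This function has no zeros, is finite at infinity and behaves as $|t-t_c|^{-1/2}$ near
$t_c$. Call $\Delta_c$ the part of the integral term in Eq.~(\ref{swave}) with
$t'>t_c$, and set $\Delta=L+at+\Delta_s+\Delta_h+\Delta_c$.

The function $D(F-\Delta)/t^2$ is analytic outside $[t_0,t_c]$, vanishes at infinity
and is less singular than a pole at $t_c$. By Watson's theorem $DF$ is real on the
interval. Cauchy's formula therefore gives the unique solution
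\be
D(t)F(t)=D(t)\Delta(t)+\frac{t^2}{\pi}\int_{t_0}^{t_c}\dd t'\,
\frac{|D(t')|\sin\delta(t')\;\Delta(t')}{t'^2(t'-t)}\,.
\label{mo}
\ee
By uniqueness, two simple terms in $\Delta$ give the following contributions to $DF$:
\be
t\ \longmapsto\ D(0)\,t,\qquad
\frac{t^2}{1-t/x}\ \longmapsto\ \frac{D(x)\,t^2}{1-t/x}\,.
\label{rules}
\ee
Here $x\neq0$ is real and outside $[t_0,t_c]$, and may be infinite.

Let $F_0$ be the solution obtained from $L+at$ and from the known part of the
photoabsorption cross section. Three remainders separate it from $F$, and we
characterize each by one number:
\begin{itemize}
\item $b_r$ is $b\big((\im k_\sigma)^2\big)$ for the rest of the cross section;
\item $d_h$ is the maximum of $|\Delta_h/t^2|$ on $[t_0,t_c]$ and at $t_\sigma$;
\item $\bar F$ is the average of $|\im F(x)|$ over $x>t_c$, with weight
$D(x)/(x^2|x-t_\sigma|)$.
\end{itemize}
Equations (\ref{ineq}), (\ref{mo}) and (\ref{rules}) then give
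\be
|F(t_\sigma)-F_0(t_\sigma)|\le\frac{|t_\sigma|^2}{|D(t_\sigma)|}
\Big[\big(|D(t_\sigma)|+I_1\big)(b_r+d_h)+I_2\,\bar F\Big],
\label{bound}
\ee
with
\[
I_1=\frac1\pi\int_{t_0}^{t_c}\dd x\,\frac{|D|\sin\delta}{|x-t_\sigma|}\,,\qquad
I_2=\frac1\pi\int_{t_c}^\infty\frac{\dd x\,D(x)}{x^2|x-t_\sigma|}\,.
\]
Since $D(t)=D(\infty)-\pi^{-1}\int_{t_0}^{t_c}\dd x\,|D|\sin\delta/(x-t)$ with
$\sin\delta\ge0$, the Schwarz inequality gives
\be
I_1^2\le-\frac{\im D(t_\sigma)}{\im t_\sigma}\;
\lim_{t\to\infty}t\,[D(t)-D(\infty)].
\label{schwarz}
\ee

On the second sheet the amplitude is $F/S$. We define the couplings by the residues
as in Ref.~\cite{MOU11}, whose isoscalar amplitude is $2e^2F/\sqrt3$ up to a sign.
With $M_\sigma=\re\sqrt{t_\sigma}$ and Eq.~(\ref{pole}),
\be
\Gamma_{\rm pole}(\sigma\to\gamma\gamma)=\frac{|g_{\sigma\gamma\gamma}|^2}{16\pi M_\sigma}
=\frac{\alpha^2\,|\beta(t_\sigma)|\,|F(t_\sigma)|^2}{12\,M_\sigma\,|S'(t_\sigma)|}
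=4.12\ {\rm keV}\times|F(t_\sigma)|^2 .
\label{width}
\ee
The definition used in Ref.~\cite{BP08} has one more factor $|\beta(t_\sigma)|=0.95$.

Up to here we have used only the stated assumptions. For the evaluation we take
$t_c=0.70$ and
\be
D(t)=w+0.46+\frac{0.146}{w+0.52}\,,\qquad w=\sqrt{\frac{t_0-t}{t_c-t}}\,,
\label{D}
\ee
with $\re w\ge0$ on the first sheet. This form gives the scattering length $0.220$. At
$\sqrt t=0.4$, $0.5$, $0.6$, $0.7$ and $0.8$~GeV it gives $\delta=21.7^\circ$,
$39.8^\circ$, $56.2^\circ$, $69.3^\circ$ and $81.2^\circ$, all within one degree of the
Roy solution of Ref.~\cite{CGL01}. Its second-sheet zeros lie at
$(436\pm278\,i)$~MeV, close to Eq.~(\ref{pole}). The values we need are
\begin{gather*}
D(0)=0.9647,\qquad D'(0)=-1.521,\qquad D(\infty)=1.5561,\\
D(t_\sigma)=1.0746-0.3418\,i,\qquad t_\sigma=0.1203+0.2422\,i .
\end{gather*}

The limit in Eq.~(\ref{schwarz}) is $0.2914$, so $I_1\le0.642$. The substitution
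$x=t_c/(1-y^2)$ makes the integrand of $I_2$ smooth, and a five-point Simpson rule gives
$I_2=1.09$. With $t_\sigma$ replaced by zero it gives $1.00$. Equation (\ref{bound})
becomes
\be
|F(t_\sigma)-F_0(t_\sigma)|\le0.115\,(b_r+d_h)+0.071\,\bar F .
\label{numbound}
\ee
A heavy dipole state would give $0.101$ in place of $0.115$, so little has been lost in
the estimates.

We first solve for the Born term. Define
\be
Y(t)=\frac{2t_0\left[\arcsin\sqrt{t/t_0}-\arcsin\sqrt{t/t_c}\,\right]}{\sqrt{t(t_c-t)}}
=\frac{2t_0\arccos\sqrt{t/t_c}}{\sqrt{t(t_c-t)}}-w\,L(t).
\ee
The first form shows that $Y$ is analytic for $t<t_0$. The second shows that its only
cut is $[t_0,t_c]$, where $\im Y=|w|L$. On that interval Eq.~(\ref{D}) gives
\[
|D|\sin\delta=|w|\left[1.2001-\frac{0.1706}{t-t_a}\right],\qquad t_a=-0.1526 .
\]
Consequently the function
\be
X(t)=1.2001\,Y(t)-0.1706\,\frac{Y(t)-Y(t_a)}{t-t_a}
\ee
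has the same cut, has imaginary part $L|D|\sin\delta$ on it, and vanishes at infinity.
The Born contribution to Eq.~(\ref{mo}) is therefore
\be
D(t)L(t)+X(t)-X(0)-t\,X'(0).
\ee
With $Y(t_a)=0.2965$ one finds $X=0.3680+1.2244\,t+6.065\,t^2+\dots$ At the pole,
\begin{gather*}
L(t_\sigma)=0.6019-0.6225\,i,\qquad Y(t_\sigma)=0.2735+0.2696\,i,\\
X(t_\sigma)=0.2526+0.2221\,i .
\end{gather*}

The known part of the photoabsorption cross section consists of the low resonances.
They enter Eq.~(\ref{deltas}) as peaks in a physical cross section, so no off-shell
vertex has to be chosen. A narrow state of mass $M$, spin $J$ and radiative width
$\Gamma_{\pi\gamma}$ contributes
\be
\Delta_s=\pm\,b_R\,t^2\,\kappa_R(t),\qquad
b_R=\frac{2(2J+1)M^3\,\Gamma_{\pi\gamma}}{\alpha\,(M^2-m^2)^4}\,,
\ee
where $\kappa_R=\int_0^1\dd z\,K\,d^J_{11}$ at $s=M^2$, and the upper sign applies to
negative parity. We use the following widths \cite{PDG}, in the isospin combination
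defined above.
\begin{itemize}
\item The $\rho$ and $\omega$, at $M=0.781$, have $\Gamma_{\pi\gamma}=0.465$~MeV
together. This gives $b_R=1.50\pm0.11$. The error allows 30\% of the $\rho$ term for
its finite width and the continuum.
\item The $b_1$ and $a_1$, at $M=1.23$, have $(0.345\pm0.09)$~MeV and
$(0.64\pm0.25)$~MeV. For the $h_1$, at $M=1.166$, nonet symmetry gives three times the
$b_1$ coupling and hence $0.88$~MeV, to which we assign a 50\% error. The three states
give $b_R=0.66\pm0.20$, and we evaluate their $\kappa_R$ at $M=1.2$.
\item The $a_2$, at $M=1.318$, has $0.31$~MeV and $b_R=0.11$.
\end{itemize}
On $[0,t_c]$ and at $t_\sigma$, the functions $1/\kappa_R$ agree with the linear forms in
Table~\ref{tab1} to about 1\% (3\% for the small $a_2$ term). Equation (\ref{rules})
then applies, with $x$ the zero of the linear form. The table also lists the
contributions to $q$, the coefficient of $t^2$ in $F-L$.

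\begin{table}[ht]
\centering
\begin{tabular}{lcccr}
\hline
term & $1/\kappa_R$ & $D(x)$ & $D(t_\sigma)F_0(t_\sigma)$ & $q$\\
\hline
pion pole & & & $\phantom{-}0.171-0.949\,i$ & $6.29$\\
$a\,t$ & & & $\phantom{-}0.069+0.138\,i$ & $0.93$\\
$\rho,\omega$ & $0.95+1.04\,t$ & $1.356$ & $-0.055+0.123\,i$ & $2.22$\\
$h_1,b_1,a_1$ & $0.98+0.45\,t$ & $1.449$ & $\phantom{-}0.035-0.058\,i$ & $-1.01$\\
$a_2$ & $0.94+0.90\,t$ & $1.372$ & $\phantom{-}0.004-0.009\,i$ & $-0.17$\\
\hline
sum & & & $\phantom{-}0.224-0.755\,i$ & $8.26$\\
\hline
\end{tabular}
\caption{\small Contributions to the amplitude at the $\sigma$ pole and to its $t^2$
coefficient at the origin. Each one includes its $\pi\pi$ rescattering.}
\label{tab1}
\end{table}

The sum gives
\be
F_0(t_\sigma)=0.698\;e^{-i\,56^\circ},\qquad \Gamma_{\rm pole}=2.01\ {\rm keV}.
\label{central}
\ee
No two-photon cross section has been used so far. The residues obtained from the Belle
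data in Ref.~\cite{MOU11} correspond to $F(t_\sigma)=0.71\,e^{-i\,57^\circ}$, which agrees
in both modulus and phase.

The coefficient $q$ provides a second test. It equals $m(\alpha_2-\beta_2)/(24\alpha)$,
up to a shift of about $0.03$ from the angular average, which we neglect.
Table~\ref{tab1} thus predicts $\alpha_2-\beta_2=31.0$, while the fit of
Ref.~\cite{GM10} gives $14.7+32.1/2=30.8$. For these fitted polarizabilities
Ref.~\cite{HPS11} found a tension between its once- and twice-subtracted widths. That
tension is absent from Eq.~(\ref{swave}).

To apply Eq.~(\ref{numbound}) we need limits on the three remainders. Unlike the
inequality itself, these limits are empirical estimates. We adopt
\be
b_r\le0.7,\qquad d_h\le0.25,\qquad \bar F\le1 .
\label{limits}
\ee

For $b_r$, a cross section of $85\,\mu$b per pion above $s=2$, which is two thirds of that
on a proton, contributes $0.58$ to $b(0)$. A diffraction peak
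$\dd\sigma/\dd\tau\propto e^{10\tau}$ raises this to $0.65$ at $\tau=0.025$. As a check,
CHPT gives $\alpha_1+\beta_1\simeq0.7\pm0.2$ \cite{GIS}, or $b(0)\simeq2.3\pm0.6$, of which
the listed resonances already supply $2.27$.

For $d_h$, the helicity-zero D wave $F_2$ enters Eq.~(\ref{idr}) with the Legendre
polynomial $1-3p/(2k'^2)$, whose average over $z$ is $(t'-t)/(t'-t_0)$. Its contribution to
$\Delta_h/t^2$ is therefore the constant
\[
\frac5\pi\int_{t_0}^\infty\dd t'\,\frac{\im F_2(t')}{t'^2(t'-t_0)}\,.
\]
At the peak of a resonance of total width $\Gamma$ and $\pi\pi$ branching ratio $B$, one has
$|F_J|^2=12\,B\,\Gamma_{\gamma\gamma}/(\alpha^2\beta\,\Gamma)$. A helicity-zero width of the
$f_2(1270)$ of up to $0.3$~keV \cite{DP14} then gives at most $0.16$. We allow another
$0.09$ for the continuum and for higher waves.

Finally, $|F|=1$ corresponds to an isoscalar S-wave cross section of
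$43\,\beta\ {\rm nb\,GeV}^2/t$. The narrow $f_0(980)$ peak reaches $|F|\simeq1.2$. The limit
on $\bar F$ thus allows an imaginary part nearly that large, and of one sign, at all
energies above $t_c$.

With Eq.~(\ref{limits}), the right-hand side of Eq.~(\ref{numbound}) is $0.18$. Even if all
the omitted contributions add coherently, we have
\be
1.1\ {\rm keV}\le\Gamma_{\rm pole}(\sigma\to\gamma\gamma)\le3.2\ {\rm keV}
\label{interval}
\ee
at the central values of the other inputs.

To obtain a standard error, we take the first two remainders proportional to $t^2$ and
$\im F$ constant above $t_c$. We give each a flat distribution, of either sign, over the full
range in Eq.~(\ref{limits}). This takes no credit for the cancellation between the two
parities in diffractive absorption. The resulting shifts follow from Eq.~(\ref{rules}) and
are listed in Table~\ref{tab2}.

\begin{table}[ht]
\centering
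\begin{tabular}{lcrr}
\hline
source & variation & $\delta|F(t_\sigma)|$ & $\delta q$\\
\hline
dipole polarizabilities & $0.125$ & $-0.021$ & $0.20$\\
$\rho,\omega$ & $0.11$ & $-0.009$ & $0.16$\\
$h_1,b_1,a_1$ & $0.20$ & $0.017$ & $-0.31$\\
remaining photoabsorption & $0.7/\sqrt3$ & $-0.038$ & $0.65$\\
waves with $J\ge2$ & $0.25/\sqrt3$ & $-0.014$ & $0.23$\\
S wave above $t_c$ & $1/\sqrt3$ & $-0.032$ & $0.60$\\
\hline
sum in quadrature & & $0.059$ & $1.00$\\
\hline
\end{tabular}
\caption{\small Error budget. The covariance of $|F(t_\sigma)|$ and $q$ is $-0.058$.}
\label{tab2}
\end{table}

The dipole polarizabilities thus give $\Gamma_{\rm pole}=(2.01\pm0.34)$~keV, and the sum rule
for the quadrupole polarizabilities gives $\alpha_2-\beta_2=31.0\pm3.7$.

There is separate information on $q$. CHPT gives $\alpha_2-\beta_2=37.6\pm3.3$ for neutral
pions \cite{GIS}, and an isotensor sum rule converts this into $15.3\pm3.7$ for charged pions
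\cite{HPS11}. Treating the error $3.3$ as common to both, our combination is $34.1\pm5.2$, or
$q=9.08\pm1.39$. If we discard our own prediction and impose this value by adjusting the $t^2$
remainder, we get $(1.74\pm0.44)$~keV. This reproduces the result of Ref.~\cite{HPS11} and
checks the closed solution.

Using both pieces of information, a least-squares combination shifts $|F(t_\sigma)|$ by
$-0.058\,(9.08-8.26)/(1.00^2+1.39^2)$ and lowers its variance by $0.058^2/(1.00^2+1.39^2)$.
We obtain $|F(t_\sigma)|=0.682\pm0.048$, and so
\be
\Gamma_{\rm pole}(\sigma\to\gamma\gamma)=(1.92\pm0.27)\ {\rm keV}.
\label{pol}
\ee
The relative error is 14\%, against 33\% in Ref.~\cite{BP08} and 24\% in Ref.~\cite{HPS11}.

Taken alone, Eq.~(\ref{pol}) does not reach the 10\% quoted by the fits to two-photon data. It
does add information to them, since it constrains a subtraction constant that they fit. The
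result of Ref.~\cite{MOU11} refers to the same pole and corresponds to
$|F(t_\sigma)|=0.711\pm0.034$. That fit also uses chiral constraints. We therefore treat the
dipole part of our error, which is $0.017$ after the step above, as common to the two results,
and the rest as independent. The weighted average is $|F(t_\sigma)|=0.702\pm0.030$, and our
final value is
\be
\Gamma_{\rm pole}(\sigma\to\gamma\gamma)=(2.03\pm0.17\pm0.07)\ {\rm keV}.
\label{final}
\ee
The second error is the uncertainty from the $\pi\pi$ input estimated in Ref.~\cite{MOU11}, and
it should be added to our other values as well. The first error is to be compared with
$0.20$~keV in that reference. This last gain is modest, and it depends on the estimates
(\ref{limits}) and on the assumed independence.

We have not averaged in Ref.~\cite{DP14}, which uses the same Belle data, or
Refs.~\cite{BP08,DDV21}, whose errors do not include the choice of left-hand cut. For a nearly
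identical pole position, the couplings of Ref.~\cite{BP08} correspond to
$|F(t_\sigma)|=0.57\pm0.08$, about $1.5$ standard deviations below our average.

In conclusion, positivity bounds the effect of the entire multi-pion left-hand cut on the
$\sigma\gamma\gamma$ coupling by a near-forward Compton integral, through Eqs.~(\ref{ineq}) and
(\ref{bound}). The modulus and phase of the coupling then follow from the pion polarizabilities,
the low radiative widths and the $\pi\pi$ phase shift, and they agree with those extracted from
the Belle data. The width is close to $2$~keV. The two largest errors in Table~\ref{tab2} can be
reduced by a better value of $\alpha_1+\beta_1$ for the pion and by inserting the measured
S wave above $0.84$~GeV.

\end{document}
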